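\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{flushleft}
{\Large\textbf{Growth Rates that Select the Modes of Radially Growing Turing Patterns}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Turing showed that reaction and diffusion alone can turn a uniform medium into a periodic pattern.\cite{Turing} Living tissues grow while their patterns form, and the rate of growth helps decide which pattern appears. The photosensitive chlorine dioxide--iodine--malonic acid (CDIMA) reaction brings this effect into the laboratory.\cite{Miguez,Konow}

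Three modes of stripe growth are seen on an expanding disk. In inner ring growth (IRG), rings travel outward with the rim and new ones appear at the center. In perpendicular pattern growth (PPG), stripes meet the rim at right angles. In outer ring addition (ORA), rings stand still and new ones appear at the rim. Somberg \textit{et al.}\cite{Somberg} simulated the Lengyel--Epstein (L.E.) model and found these modes, in this order, as the growth rate increases. The order persists on a single disk with a no-flux rim, and exponential growth favors ORA. Their evidence is numerical and gives no law for the transitions.

In this work we derive such laws from the L.E. equations, with proofs. We treat a large disk of radius $R(\tau)$ at a small relative distance $\delta$ from the Turing threshold, under the uniform illumination at which spots are not favored. Three speeds govern the outcome:
\begin{equation}
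c_1\approx1.89\,\delta^{1/2}/R,\qquad c_2\approx0.95\,\delta,\qquad c_3\approx0.47\,\delta^{3/2}R. \label{speeds}
\end{equation}
They are widely separated when $\delta R^2$ is large, and we then obtain the following picture.
\begin{itemize}
\item For $\dot R$ up to about $c_1/3$, IRG occurs and persists throughout the growth (Theorem~\ref{slow}).
\item For $\dot R\gg c_1$, no radial solution carries developed rings along with the rim. For sufficiently fast growth, ORA occurs and persists (Theorem~\ref{fast}).
\item Perpendicular stripes at the rim are damped during the IRG of Theorem~\ref{slow}. For $\dot R\gg c_2$ they are amplified by a factor whose logarithm is asymptotic to $4c_3/(3\dot R)$. This gain is large for $c_2\ll\dot R\ll c_3$ and disappears for $\dot R\gg c_3$ (Theorem~\ref{middle}).
\end{itemize}
The first two statements concern the full nonlinear model with radial symmetry. The third concerns its linearization about those solutions.

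\section{Theory}

Most of the theory of growing stripes concerns a straight boundary. For the Swift--Hohenberg equation, Goh and Scheel constructed fronts that deposit parallel and oblique stripes.\cite{GS18} Avery \textit{et al.} used amplitude equations and numerical continuation to locate the speeds at which perpendicular stripes detach.\cite{Avery} The review by Goh and Scheel illustrates radial growth with simulations.\cite{GS23} Locking of stripes to a boundary has been analyzed in phase equations with a postulated boundary law.\cite{apical,Pauthier,Daniels} For reaction--diffusion systems there are linear instability conditions on dilating domains\cite{VanGorder} and studies of patterning behind a moving parameter front.\cite{Liu} We know of no earlier proof that the growth rate switches a reaction--diffusion system between IRG and ORA.

IRG needs a center, which a straight geometry lacks. The amplitude equation for concentric rolls in a fixed container, and its singular behavior at the center, go back to formal work on convection by Brown and Stewartson\cite{BS} and by Pomeau, Zaleski and Manneville.\cite{PZM} Hill and Lloyd give a recent treatment of radial amplitude equations.\cite{HL} We derive such an equation rigorously with a moving rim. The center leaves the phase of the rings free, while the rim fixes it, so the rim can pull new rings out of the center. Perpendicular stripes enter as wall modes, which are known on fixed disks.\cite{VKU} The rings suppress these modes as long as their amplitude at the rim is large.

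Our tools include an invariant rectangle, as used by Ni and Tang,\cite{NiTang} an energy with a cross term, as in hypocoercivity,\cite{Villani} and oscillating test functions, as in two-scale convergence.\cite{Allaire} The step specific to the L.E. model is an energy inequality that holds at the Turing threshold for solutions of large amplitude.

\section{Model \& Methods}

The L.E. model with illumination $W$ is\cite{LE,Munuzuri}
\begin{align}
u_\tau&=a-u-\frac{4uv}{1+u^2}-W+\nabla^2u,\label{LE1}\\
v_\tau&=\sigma\Big[b\Big(u-\frac{uv}{1+u^2}+W\Big)+d\nabla^2v\Big].\label{LE2}
\end{align}
We take $a=12$, $\sigma=50$ and $d=1$, as do Somberg \textit{et al.} The uniform state is $u=\alpha=12/5-W$, $v=12\beta/5$, where $\beta=\alpha+1/\alpha$. Put $\gamma=K+K^2/5$ and choose $\alpha$ and $K>0$ so that
\begin{equation}
1+K+\gamma=\frac{48(\alpha^2-1)}{5\alpha(\alpha^2+1)},\qquad \frac{48\alpha}{5}=2\alpha^2(1+K)+(1+\alpha^2)\gamma. \label{point}
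\end{equation}
The first equation determines $K$ from $\alpha$. The two sides of the second then differ by about $+0.005$ at $\alpha=1.920$ and $-0.005$ at $\alpha=1.921$. We fix a root between these values, so that
\[
W\approx0.48,\qquad K\approx0.859,\qquad\gamma\approx1.007,\qquad b_*:=\beta K^2/5\approx0.36 .
\]

Write
\[
b=b_*(1-\delta),\quad u=\alpha+p,\quad v=\beta(12/5+\gamma y/4),\quad z=p-y,\quad\psi=p+z/49 .
\]
Multiplying the reaction term $F$ of \eqref{LE1} by $1+u^2$ and comparing powers of $p$, we find from \eqref{point} that
\begin{equation}
F=Kp+\gamma z-n,\qquad n=\frac{(1+K)p^3+\gamma(u-1/\alpha)pz}{1+u^2}. \label{n}
\end{equation}
Equation \eqref{LE2} becomes $y_\tau/50=\nabla^2y+(1-\delta)J$, where $J=\theta(5p+F)=Ky+\gamma z-\theta n$ and $\theta=1-K/\gamma$. With $L=\nabla^2+K$ and $\nu=49/50$, the model is exactly
\begin{equation}
\nu\psi_\tau=Lz-\frac K\gamma n+\delta J,\qquad
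\frac{z_\tau}{49}=-L\psi+\frac{51}{49}Lz-\gamma z+\frac{50\theta-1}{49}n+\frac{\delta J}{\nu}. \label{exact}
\end{equation}
Since $\gamma_0:=\gamma-51K/49\approx0.1126$ is positive, the linear part at $\delta=0$ is stable except where $L=0$. Thus $b_*$ is the Turing threshold, with wavenumber $k=\sqrt K$. Set
\[
g=\frac{1+K}{1+\alpha^2},\qquad\kappa=\frac{\gamma(\alpha-1/\alpha)}{1+\alpha^2},\qquad A=\frac4{\sqrt{3g}},\qquad D=\frac{4K}{\gamma\nu}\approx3.48 .
\]

\subsection{One-Domain Growth}

We solve the model on $r<R(\tau)$ with $u_r=v_r=0$ at the rim. The reaction field points into the rectangle $0.02\le u\le11.53$, $0\le v\le140$, so this rectangle is invariant. By a \emph{radial solution} we mean any radially symmetric solution with values in it. There
\begin{equation}
|n|\lesssim|p|(|z|+p^2),\qquad n=gp^3+\kappa pz+O(p^4+z^2). \label{nbound}
\end{equation}

Let $\ell$ be smooth, positive and nondecreasing, let $\delta_0>0$, and put
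\[
R=\e^{-1}\ell(S),\qquad S=\e^3\tau,\qquad\delta=\delta_0\e^2 .
\]
We let $\e\to0$ with $S$ in a bounded range, over which of order $1/\e$ rings are created. Linear and exponential growth are both included. The two control parameters
\begin{equation}
\mu=\gamma\delta R^2/4,\qquad\Omega=kR^2\dot R/D \label{params}
\end{equation}
depend only on $S$. The speeds \eqref{speeds} are those at which $\Omega=\mu^{1/2}$, $\mu$ and $\mu^{3/2}$. In statements about large $\mu$ or $\Omega$, the limit $\e\to0$ is taken first.

We use $\rho=r/R$, $\Theta=k(r-R)$ and a slow time $T$ with $dT=DR^{-2}d\tau$. A \emph{window} is a bounded interval of $T$. We write $X=O_q(\e^s)$ if the $L^q(dT)$ norm of $X$ on each window is $O(\e^s)$, and define $o_q$ likewise. In particular, $O_1(\e^2)$ means that the integral in $\tau$ is bounded. The constants in $\lesssim$, and small constants $c>0$, are independent of $\e$.

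\subsection{Energy Estimates}

Let $\ip fh=\int_0^Rfh\,r\,dr$, with norm $\|\cdot\|$, and let $\|f\|_1^2=\|f\|^2+\|\nabla f\|^2$. For the coefficient of an angular mode $\cos m\varphi$, the gradient and Laplacian include their angular parts. Using the Neumann Laplacian, define the bounded self-adjoint operator $M=(1-\nabla^2)^{-1}L$. Note that $|\ip{Lf}h|\le\|Mf\|_1\|h\|_1$. For $U=(\psi,z)$ and a small constant $c_0>0$, put
\[
\cE(U)=\tfrac\nu2\|\psi\|^2+\tfrac1{98}\|z\|^2+c_0\ip z{M\psi}\asymp\|U\|^2,\qquad\cD(U)=\|z\|_1^2+\|M\psi\|_1^2 .
\]
With time derivatives taken at fixed $\rho$, Equation \eqref{exact} has the form
\begin{equation}
\nu\dot\psi=Lz+f_1,\qquad\dot z/49=-L\psi+\tfrac{51}{49}Lz-\gamma z+f_2. \label{forced}
\end{equation}
Apart from the multiples of $n$, the forcing $f$ has norm $O(\e^2\|U\|_1)$. This includes the drift $\dot R\rho\,\partial_r$.

\begin{lemma}\label{linear}
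In any angular mode, solutions of \eqref{forced} with no-flux conditions satisfy
\begin{align}
\tfrac d{d\tau}\cE(U)+c\cD(U)&\lesssim|\ip{f_1}\psi|+\|f\|^2+\e^3\|U\|^2,\label{first}\\
\tfrac d{d\tau}\cE(MU)+c\|Mz\|_1^2&\lesssim\|f_1\|^2+\|Mf_2\|^2+\e^3\|U\|^2.\label{second}
\end{align}
\end{lemma}

\begin{proof}
The Neumann eigenfunctions are fixed functions of $\rho$. The time dependence of $M$ and of the norm therefore contributes only terms of order $\dot R/R=O(\e^3)$. We obtain
\begin{gather}
\tfrac d{d\tau}\big(\tfrac\nu2\|\psi\|^2+\tfrac1{98}\|z\|^2\big)=-\tfrac{51}{49}\|\nabla z\|^2-\gamma_0\|z\|^2+\ip{f_1}\psi+\ip{f_2}z+O(\e^3\|U\|^2),\label{basic}\\
\tfrac d{d\tau}\ip z{M\psi}+\|M\psi\|_1^2\lesssim\|z\|_1^2+\|f\|^2+\e^3\|U\|^2,\label{cross}
\end{gather}
where the second line uses $\ip{L\psi}{M\psi}=\|M\psi\|_1^2$. Together they give \eqref{first}. The pair $MU$ solves \eqref{forced} with forcing $Mf+O(\e^3\|U\|)$, and $|\ip{Mf_1}{M\psi}|\le\|f_1\|\,\cD(MU)^{1/2}$. This gives \eqref{second}.
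\end{proof}

\begin{lemma}\label{global}
Let $E=\cE(U)+\frac{0.03}4\|p^2\|^2$ and $Q=\cD(U)+\|p^2\|^2$. For $\e^2\tau\ge1$, every radial solution satisfies
\[
E\lesssim1,\qquad dE/dT\lesssim1,\qquad Q=O_1(\e^2),\qquad\|U\|_1\lesssim1 .
\]
If $\|U(0)\|\lesssim1$, the first three bounds hold from $\tau=0$.
\end{lemma}

\begin{proof}
The quartic term adds $0.03\ip{p^3}F$, a nonpositive gradient term and $O(\e^2\|U\|_1^2)$ to \eqref{basic}. The leading terms without gradients then sum to $-\int\Pi\,r\,dr$, where
\[
\Pi=\gamma_0z^2+(Kp-\gamma_0z)n/\gamma-0.03\,p^3F .
\]
By \eqref{n}, $(1+u^2)\Pi=A_1z^2+A_2zp^2+A_3p^4$, with
\begin{align*}
A_1&=\gamma_0\beta u\ge0.274u,\\
A_2&=K(u-1/\alpha)-\gamma_0(1+K)p/\gamma-0.03\gamma\beta up,\\
A_3&=K(1+K)/\gamma-0.03\,[K(1+u^2)-(1+K)p^2]\ge1.38 .
\end{align*}
The last bound holds because the bracket has maximum $K[1+(1+K)\alpha^2]<6.8$. Also $A_2=-s_0+s_1u-s_2u^2$, with $0<s_0<0.05$, $0.79<s_1<0.80$ and $0.073<s_2<0.074$. Hence $-0.6\le A_2/\sqrt u\le1.02$ on $[0.02,11.53]$. It follows that $A_2^2\le1.05u$ while $4A_1A_3\ge1.5u$, so $\Pi\ge c(z^2+p^4)$ on the whole rectangle.

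Now add $c_0$ times \eqref{cross}. Since $\|n\|^2\lesssim\|z\|^2+\|p^2\|^2$ and $\|U\|_1^2\lesssim\|U\|^2+\cD$, for small $c_0$ we get
\[
dE/d\tau+cQ\lesssim\e^2E .
\]
The Cauchy--Schwarz inequality and the boundedness of $z$ give $\e^2E^2\lesssim Q$. Thus $E$ obeys a logistic inequality in the time $\e^2\tau$, which proves the first three bounds. Finally, the equations for $p$ and $y$ give $\frac d{d\tau}(\|p\|_1^2+\|y\|_1^2)\lesssim\|U\|_1^2$. Together with $\int_{\tau-1}^\tau\|U\|_1^2\lesssim1$, this proves the fourth.
\end{proof}

We will use the smoothed field $w=\psi+M\psi=(1+K)(1-\nabla^2)^{-1}\psi$. It satisfies $w_r(R)=0$ and $Lw=(1+K)M\psi$. Since $(1-\nabla^2)^{-1}$ is a contraction on $L^4$,
\begin{equation}
\|w\|_1\lesssim1,\qquad\|p-w\|_1+\|Lw\|_1+\|w^2\|=O_2(\e). \label{w}
\end{equation}

\subsection{Envelope of the Rings}

A complex envelope $C\in L^2(0,1)$ defines the ring pattern
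\[
\cU[C]=\frac A{R\sqrt\rho}\re\big(Ce^{i\Theta}\big),\qquad\|\cU[C]\|^2\to\frac{A^2}2\|C\|_{L^2}^2 .
\]
The distance of a solution from this pattern is $\dist(\tau;C)=A^{-1}(\|p-\cU[C]\|^2+\|y-\cU[C]\|^2)^{1/2}$. With primes denoting $\partial_\rho$, the envelope equation is
\begin{equation}
C_T=C''+(\mu+i\Omega)C-\frac{|C|^2C}\rho,\qquad C(0)=0,\quad\im C(1)=0,\quad\re C'(1)=0. \label{env}
\end{equation}
We read it weakly in the real Hilbert space $V=\{C\in H^1:C(0)=0,\ C(1)\in\mathbb R\}$. Solutions in $L^\infty_TL^2\cap L^2_TV$ are continuous in $L^2$. They are unique because the cubic term is monotone.

The modulus $|C|$ is a subsolution of $f_T=f''+\mu f-f^3/\rho$ with no flux at $\rho=1$. The functions $\sqrt{\mu\rho}$ and $[\mu\rho/(1-e^{-2\mu(T-T_0)})]^{1/2}$ are supersolutions. Hence the bound
\begin{equation}
|C|^2\le\mu\rho \label{max}
\end{equation}
is preserved in time. Letting $T_0\to-\infty$ shows that it holds for every solution defined for all $T\in\mathbb R$.

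\begin{proposition}\label{reduce}
Take any radial solutions along a sequence $\e\to0$. Set $T=0$ at times $\tau_\e$ with $\e^3\tau_\e\to S$, and evaluate $\mu,\Omega$ at $S$.

(a) If $\e^2\tau_\e\to\infty$, then along a subsequence $\dist(\tau;C(T))\to0$ uniformly on windows, where $C$ solves \eqref{env} for all $T\in\mathbb R$.

(b) If $\tau_\e=0$ and $\dist(0;C_0)\to0$, the same holds for $T\ge0$, and $C$ has initial value $C_0$.
\end{proposition}

\begin{proof}
\emph{Compactness.} Write $\tilde f=R\sqrt\rho f/A$ and $C_\e=(\tilde w-i\widetilde{w_r}/k)e^{-i\Theta}$. Then $w=\cU[C_\e]$, the value $C_\e(1)$ is real, and
\begin{equation}
C_\e'=\frac{\overline{C_\e}\,e^{-2i\Theta}}{2\rho}-\frac ikR\,\widetilde{Lw}\,e^{-i\Theta}. \label{Cprime}
\end{equation}
By \eqref{w}, $C_\e$ is bounded in $L^\infty_TL^2(0,1)$, and in $L^2_TH^1(\rho_0,1)$ for each $\rho_0>0$.

Let $\eta$ be smooth and zero near $0$, with $\eta/\sqrt\rho$ a real constant near $1$. Such functions are dense in $V$. The pattern $\Psi=\cU[\eta]$ has no flux at the rim, and pointwise $\Psi=O(\e)$ and $L\Psi=\cU[2ik\eta']/R+O(\e^3)$. From \eqref{exact},
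\begin{equation}
\frac d{dT}\ip\psi\Psi=\frac{\gamma R^2}{4K}\ip z{L\Psi}-\frac{R^2}4\ip n\Psi+\frac\mu K\ip J\Psi+\ip\psi{\cU[-i\Omega\eta]}+o_2(1). \label{weak}
\end{equation}
The error includes the term from the moving endpoint, which is $O(|\psi(R)|)=O(\e^{1/2}\|\psi\|_1)$. By \eqref{nbound}, $\int|n|\,r\,dr=O_2(\e)$. The right side of \eqref{weak} is therefore $O_2(1)$, and a subsequence of $\ip\psi\Psi$ converges uniformly. Moreover $\ip\psi\Psi=\frac{A^2}2\re\int C_\e\bar\eta+o_2(1)$. Since $H^1(\rho_0,1)$ embeds compactly in the continuous functions, a diagonal subsequence satisfies
\begin{equation}
C_\e\to C\quad\text{in }L^2_TL^\infty(\rho_0,1),\text{ and hence in }L^4_TL^4(\rho_0,1). \label{strong}
\end{equation}

\emph{Harmonics of $z$.} For $j=0,1,2$, let $Z_j$ be a weak limit of $R\tilde ze^{-ij\Theta}$ in $L^2(d\rho\,dT)$. Test \eqref{exact} with $\Psi_j=\zeta(\rho,T)e^{-ij\Theta}$, where $\zeta$ is smooth and compactly supported, and integrate in $T$. The time derivatives, after integration by parts, contribute $O(\e)$. So do $n$ and $\delta J$. Also $L\Psi_j=K(1-j^2)\Psi_j+O(\e)$ pointwise. The first equation therefore gives $Z_0=Z_2=0$. The second gives $R\widetilde{Lw}e^{-i\Theta}\rightharpoonup-\gamma Z_1$, because $\ip{\psi-w}{L\Psi_1}=O_2(\e)$. By \eqref{Cprime}, $Z_1=-ikC'/\gamma$. In particular $C\in L^2_TH^1(0,1)$.

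\emph{The center.} We have $R^2\|w^2\|^2=A^4\int\tilde w^4\,d\rho/\rho$. By \eqref{w} and \eqref{strong}, $\iint|C|^4\rho^{-1}d\rho\,dT$ is finite. This forces $C(0,T)=0$ for almost every $T$, so $C\in L^2_TV$.

\emph{The equation.} By \eqref{nbound} and \eqref{w}, replacing $n$ in \eqref{weak} by $gw^3+\kappa wz$ costs $O_1(\e)$. The product $w\Psi$ contains only the harmonics $0$ and $\pm2$. Its pairing with $R^2z$ tends weakly to zero, by \eqref{strong} and $Z_0=Z_2=0$. Averaging the cubic term over $\Theta$ gives the factor $3/8$, and $3gA^2=16$. The four terms of \eqref{weak} thus converge, as distributions in $T$, to $A^2/2$ times
\[
-\re\!\int C'\bar\eta',\qquad-\re\!\int\frac{|C|^2C\bar\eta}\rho,\qquad\mu\re\!\int C\bar\eta,\qquad\re\!\int i\Omega C\bar\eta .
\]
This is \eqref{env}. In case (b), the uniform convergence of $\ip\psi\Psi$ identifies the initial value.

\emph{Uniformity in time.} The region $\rho<\rho_0$ contributes at most $\rho_0R\|p^2\|$ to $\|p\|^2$. With \eqref{strong}, this gives $E\to\frac{\nu A^2}4\|C(T)\|_{L^2}^2$ in $L^1_T$. The limit is continuous and $dE/dT$ is bounded above, so the convergence is locally uniform. In case (b) it is uniform up to $T=0$, where it holds by hypothesis. Expanding the quadratic form, and using $\|M\Psi\|=O(\e)$, we find
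\[
\cE\big(U-(\Psi,0)\big)\le\tfrac{\nu A^2}4\|C(T)-\eta\|_{L^2}^2+o(1)
\]
uniformly on windows. Approximating the compact set of values $C(T)$ by finitely many $\eta$ completes the proof.
\end{proof}

\subsection{Stripes at the Rim}

Fix $s\ge1$ and let $j$ be the $s$th positive zero of the Bessel derivative $J_m'$. As $m\to\infty$,
\begin{equation}
j=m+\lambda_sm^{1/3}+O(m^{-1/3}),\qquad0<\lambda_1<\lambda_2<\cdots \label{zeros}
\end{equation}
(see Section 10.21 of Ref.~\cite{DLMF}). Let $\Phi=J_m(j\rho)/\|J_m(j\rho)\|$. The \emph{rim mode} $\Phi\cos m\varphi$ consists of $m$ stripes perpendicular to the rim, with length of order $R^{1/3}$. It passes through resonance when $kR=j$. We use hats for perturbations, omitting the factor $\cos m\varphi$.

\begin{proposition}\label{rim}
In Proposition~\ref{reduce}(a), suppose that $kR(\tau_\e)=j$ for some $m=m_\e$. Solve the L.E. model linearized about the radial solution, with $\hat p=\hat y=\Phi$ at $T=T_0$. Then, in $L^2_T$ on windows in $T\ge T_0$, both $\|\hat p-Y\Phi\|$ and $\|\hat y-Y\Phi\|$ tend to zero, where
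\begin{equation}
Y_T=\big[\mu-\Omega^2T^2-2C(1,T)^2\big]Y,\qquad Y(T_0)=1. \label{gain}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Bounds on the rings.} For radial $f$, integrating $(r^2f^2)_r$ gives $\|\rho f\|_\infty^2\lesssim\e\|f\|_1^2$. For $h=f+Mf$ we have $[r^2(h_r^2+Kh^2)]_r=2Krh^2+2r^2h_rLh$. Integrating this, and applying the first bound to $Mf$, gives
\begin{equation}
\|\rho f\|_\infty^2+\|\rho h\|_\infty^2+\|\rho h_r\|_\infty^2\lesssim\e\|f\|_1\big(\e\|f\|_1+\|Mf\|_1\big). \label{sup}
\end{equation}
Thus $\Sigma=\|\rho(|p|+|z|+|w|+|w_r|)\|_\infty$ satisfies $\Sigma^2=O_2(\e^2)$ and $\Sigma\lesssim\e^{1/2}$. Also $\|\rho z\|_\infty$ and $\|\rho(p-w)\|_\infty$ are $O_2(\e^{3/2})$.

Let $\chi(\rho)$ be a smooth cutoff, zero for $\rho\le1/4$ and one for $\rho\ge1/2$. The pair $\chi U$ solves \eqref{forced} with forcing $\chi f$ plus commutators. Here $\|\chi n\|\lesssim\Sigma Q^{1/2}=O_2(\e^{3/2})$. The commutator $[L,\chi]$ applied to $z$ or to $\psi-w$ is $O_2(\e^2)$. So is $M[L,\chi]w$, because $\|L(\chi_rw_r)\|\lesssim\e\|Lw\|_1+\e^2$. Start \eqref{second} at a time in an earlier window at which $\cD\lesssim\e^2$. Together with \eqref{sup}, it gives
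\begin{equation}
\|M(\chi z)\|_1=O_2(\e^{3/2}),\qquad\|\chi z\|_\infty=O_2(\e^{7/4}). \label{zfine}
\end{equation}

\emph{Bounds in mode $m$.} By \eqref{zeros}, $m^2/R^2=K+O(\e^{2/3})$. For $f$ in this mode, $\|f/\rho\|\lesssim\|f\|_1$ and $\|f\|_\infty^2\le2\|f/r\|\|f_r\|\lesssim\e\|f\|_1\|f_r\|$. Expanding $\ip{Lf}f$ gives
\begin{equation}
\|f_r\|^2+\int(\rho^{-2}-1)f^2\,r\,dr\lesssim\|f\|_1\|Mf\|_1+\e^{2/3}\|f\|^2. \label{wall}
\end{equation}
We have $L\Phi=\lambda\Phi$ with $\lambda=2k\Omega T/R+o(\e)$. Hence $\|\Phi_r\|\lesssim\e^{1/3}$ and $\|\Phi\|_\infty\lesssim\e^{2/3}$. The other eigenvalues of $L$ have modulus at least $c\e^{2/3}$. Write $\hat\psi=Y_\e\Phi+\hat\psi_\perp$ with $\hat\psi_\perp\perp\Phi$, and let $\hat\cD=\cD(\hat U)$. Then $\|\hat\psi_\perp\|_1\lesssim\e^{-2/3}\hat\cD^{1/2}$.

Let $N$ be one plus the running maximum of $\|\hat U\|_1$. We claim that, for $f=\hat\psi$ or $f=\Phi$,
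\begin{equation}
|\ip{z\hat\psi}f|\le O_2(\e^{13/12})N\hat\cD^{1/2}+O_2(\e^{13/6})N^2. \label{zterm}
\end{equation}
For $(1-\chi)z$, this follows from \eqref{wall} and the bound on $\rho z$. For $\chi z$, the terms containing $\hat\psi_\perp$ are covered by \eqref{zfine}. The remaining term is a multiple of
\[
K\ip{\chi z}{\Phi^2}=\ip{L(\chi z)}{\Phi^2}-\ip{\chi z}{2\Phi_r^2+2(m^2/r^2-j^2/R^2)\Phi^2}.
\]
This is $O_2(\e^{13/6})$ by \eqref{zfine} and \eqref{wall}, since the radial function $\Phi^2$ has $\|\Phi^2\|_1\lesssim\e^{2/3}$.

\emph{Bounds on the perturbation.} Linearizing \eqref{n} gives
\begin{equation}
\hat n=(\kappa z+3gp^2)\hat\psi+\kappa p\hat z+O\big((|z|+p^2)(|p\hat\psi|+|\hat z|)\big). \label{nhat}
\end{equation}
Thus $\|\hat n\|\lesssim\Sigma N$ and $|\ip{\hat n}{\hat\psi}|\lesssim|\ip{z\hat\psi}{\hat\psi}|+\Sigma^2N^2+\Sigma N\hat\cD^{1/2}$. By \eqref{first} and \eqref{zterm},
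\[
\tfrac d{d\tau}\cE(\hat U)+c\hat\cD\le O_1(\e^2)N^2 .
\]
As in Lemma~\ref{global}, $N^2\lesssim1+\sup\cE(\hat U)+\int\hat\cD\,d\tau$. Gronwall's inequality gives $N\lesssim1$ and $\hat\cD=O_1(\e^2)$. Hence $\|\hat\psi_\perp\|_1$ and $\|\hat\psi_r\|$ are $O_2(\e^{1/3})$. Now $\|\hat n\|\lesssim Q^{1/2}\|\hat\psi\|_\infty+\Sigma\|\hat z\|_1=O_2(\e^{3/2})$, and \eqref{second} gives $\|M\hat z\|_1=O_2(\e^{3/2})$.

\emph{Projection on $\Phi$.} In $\ip{\hat n}\Phi$, the remainder in \eqref{nhat} contributes $O_1(\e^{8/3})$. The term $z\hat\psi$ contributes $o_1(\e^2)$ by \eqref{zterm}. The term $p^2\hat\psi_\perp$ contributes $O(\Sigma^2\|\hat\psi_\perp\|_1)=O_1(\e^{7/3})$. In $\ip{p\hat z}\Phi$ we may replace $p$ by $\chi w$ at a cost $O_1(\e^{7/3})$, by \eqref{w} and \eqref{wall}. The product rule then gives
\[
(K-\lambda)\ip{\hat z}{\chi w\Phi}=-\ip{L\hat z}{\chi w\Phi}+\ip{\hat z}{\Phi L(\chi w)+2(\chi w)_r\Phi_r}=O_1(\e^{7/3}).
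\]
Therefore $\ip{\hat n}\Phi=3g\ip{p^2}{\Phi^2}Y_\e+o_1(\e^2)$.

By \eqref{wall}, the measure $\rho^{-2}\Phi^2r\,dr$ concentrates at $\rho=1$. Integration by parts gives $\int\Phi^2e^{2i\Theta}r\,dr=O(\e^{1/3})$. With \eqref{strong} and the bounds on $\Sigma$ and $p-w$, it follows that $R^2\ip{p^2}{\Phi^2}\to A^2C(1,T)^2/2$ in $L^1_T$.

Finally, with $X=\ip{\hat z}\Phi$, the projected equations are
\[
\nu\dot Y_\e=\lambda X+\Big(\delta K-\frac{3gK}\gamma\ip{p^2}{\Phi^2}\Big)Y_\e+o_1(\e^2),\qquad\frac{\dot X}{49}=-\lambda Y_\e-\gamma X+o_1(\e).
\]
Add $\lambda/\gamma$ times the second to the first and integrate in $\tau$. The term $\int\lambda\dot X\,d\tau$ is $O(\e)$, since $\dot\lambda=O(\e^3)$. Changing to the time $T$ and applying Gronwall's inequality gives $Y_\e\to Y$ uniformly.
\end{proof}

\section{Results and Discussion}

\subsection{Slow Growth}

\begin{theorem}[Inner ring growth]\label{slow}
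Suppose that
\begin{equation}
\mu>\pi^2/4,\qquad0\le\Omega\le\tfrac13\sqrt{\mu-\pi^2/4}. \label{lock}
\end{equation}
Then \eqref{env} has an exponentially stable stationary solution $C_*=He^{i\phi}$, continuous in $(\mu,\Omega)$, with $\phi(1)=0$ and
\begin{equation}
H^2\ge0.7\,(\mu-\pi^2/4)\sin^2(\pi\rho/2). \label{contrast}
\end{equation}
If \eqref{lock} holds for $0\le S\le S_1$, then radial solutions with $\dist(0;C_*)\to0$ satisfy $\dist(\tau;C_*)\to0$ uniformly for $0\le\tau\le S_1/\e^3$. Here $C_*$ is evaluated at the current $\mu$ and $\Omega$.
\end{theorem}

The crests of $\cU[C_*]$ lie where $k(r-R)+\phi$ is a multiple of $2\pi$. Each one stays a bounded distance from the rim as $\e\to0$, and the rim itself stays on a crest. The $k\,\Delta R/2\pi+O(1)$ rings added while the radius grows by $\Delta R$ therefore come from the center.

\begin{proof}
\emph{Bounds.} Let $P$ be the positive stationary solution for $\Omega=0$. For logistic equations of this kind, a positive subsolution lies below a positive supersolution, by the usual Wronskian argument. Since $\sin^2(\pi\rho/2)\le1.14\rho$, comparison gives
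\[
\frac{\mu-\pi^2/4}{1.14}\sin^2\frac{\pi\rho}2\le P^2\le\mu\rho .
\]
Thus $P$ is concave and increasing, $P\ge\rho P(1)$, and \eqref{lock} implies $\Omega\le0.356P(1)$.

With $q=-\phi'$, the stationary equations are
\[
H''+(\mu-q^2)H-H^3/\rho=0,\qquad H'(1)=0,\qquad H^2q=\Omega\int_0^\rho H^2 .
\]
Call a solution admissible if $H>0$ on $(0,1]$, $\phi(1)=0$ and $|q|\le\rho P(1)/\sqrt5$. Then $q^2\le P^2/(5\rho)$. So $2P/\sqrt5$ is a subsolution of the equation for $H$, and $P$ is a supersolution. Consequently
\begin{equation}
\tfrac45P^2\le H^2\le P^2,\qquad0\le q\le\tfrac54\Omega\rho\le0.445\,\rho P(1). \label{trap}
\end{equation}
This gives \eqref{contrast}. It also strictly improves the assumed bound on $q$, since $1/\sqrt5>0.447$.

\emph{Stability.} For a perturbation $h\in V$, the linearized equation gives $\frac12\frac d{dT}\|h\|_{L^2}^2=-\mathcal Q(h)$, where
\[
\mathcal Q(h)=\int|h'|^2-\mu|h|^2+\frac{H^2|h|^2+2(\re\bar C_*h)^2}\rho .
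\]
Write $h=C_*(x_1+ix_2)$, so that $x_2(1)=0$. Integrating by parts with the stationary equations gives
\begin{equation}
\mathcal Q=\int H^2(x_1'^2+x_2'^2)+\frac{2H^4x_1^2}\rho-4H^2qx_1x_2'-2\Omega H^2x_1x_2. \label{form}
\end{equation}
Let $I_1^2=\int H^4x_1^2/\rho$ and $I_2^2=\int H^2x_2'^2$. By \eqref{trap} and Hardy's inequality $\int\rho x_2^2\le\int\rho^3x_2'^2$, the last two terms together have modulus at most
\[
7\Omega\sup(\rho^{3/2}/H)\,I_1I_2\le7(0.356)\tfrac{\sqrt5}2I_1I_2\le2.8\,I_1I_2 .
\]
Since $2.8<2\sqrt2$, the form is positive. It is a compact perturbation of $\int|h'|^2$, so it is coercive on $V$. The nonlinear terms add at most $3\int H|h|^3/\rho\lesssim\|h\|_{L^2}\|h'\|_{L^2}^2$. Small perturbations therefore satisfy
\begin{equation}
\|h(T)\|_{L^2}\le e^{-cT}\|h(0)\|_{L^2}. \label{contract}
\end{equation}

\emph{Existence.} Coercivity makes the linearization invertible. By the implicit function theorem and \eqref{trap}, admissible solutions continue locally in $(\mu,\Omega)$ and remain admissible. By \eqref{trap} they also form a compact set over compact parameter sets. They therefore form a covering of the convex region \eqref{lock}. It has one sheet, because $P$ is the only admissible solution at $\Omega=0$.

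\emph{Persistence.} Fix $\xi>0$ so small that \eqref{contract} applies to perturbations of size $\xi$ along the whole path. Suppose that, along a sequence $\e\to0$, the distance first reaches $\xi$ at times $\tau_\e$. If $\e^2\tau_\e$ has a bounded subsequence, Proposition~\ref{reduce}(b) gives a contradiction, because its limit is $C\equiv C_*$. Otherwise part (a) gives a solution with $\|C(T)-C_*\|_{L^2}\le\xi$ for $T\le0$ and equality at $T=0$. This contradicts \eqref{contract}.
\end{proof}

\subsection{Fast Growth}

The envelope in the laboratory frame is $B=e^{-i\Omega T}C$. Crests move with velocity $-\dot R\,\Omega^{-1}\partial_T\arg B$. For $\Omega>0$ we measure their motion by
\[
\mathcal M=\limsup_{T_1\to\infty}\frac2{\mu\Omega^2T_1}\int_0^{T_1}\!\!\int_0^1|B_T|^2\,d\rho\,dT .
\]
This bounds the mean square crest velocity, in units of $\dot R^2$ and weighted by the contrast $2|B|^2/\mu$. By \eqref{contrast}, the IRG state has $\mathcal M\ge1/2$ when $\mu\ge9$. We first show that fast growth depletes the rings at the rim.

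\begin{lemma}\label{deplete}
Let $\mu\ge9$ and $\Omega>0$. Let $\zeta(T)\ge0$ be Lipschitz with compact support, on which $C$ satisfies \eqref{env} and \eqref{max}. Then
\[
\int\zeta^2C(1,T)^2\,dT\le\frac5\Omega\int(2\mu\zeta+|\zeta_T|)^2\,dT .
\]
\end{lemma}

\begin{proof}
The function $h=\zeta C$ solves $h_T-h''+(\mu-i\Omega)h=f$, with $|f|\le\sqrt\mu\,(2\mu\zeta+|\zeta_T|)$. Let $\mathcal F$ be the Fourier transform in $T$, with frequency $\omega$. Put $\varkappa_\pm=(\mu+i\omega\pm i\Omega)^{1/2}$ and $G_\pm=\sinh(\varkappa_\pm\rho)/\sinh\varkappa_\pm$. Test the transformed equations for $h$ and $\bar h$ with $G_-$ and $G_+$, and add them. The conditions at the rim give
\[
(\varkappa_-\coth\varkappa_-+\varkappa_+\coth\varkappa_+)\,\mathcal Fh(1)=\int_0^1\big(G_-\mathcal Ff+G_+\mathcal F\bar f\big)\,d\rho .
\]
We have $\re\varkappa_\pm\ge\max(\sqrt\mu,|\varkappa_\pm|/\sqrt2)$, so $|\coth\varkappa_\pm-1|<0.005$. The factor on the left thus has real part at least $0.7(|\varkappa_-|+|\varkappa_+|)\ge0.7\sqrt{2\Omega}$. Also $|G_\pm|\le\cosh(\sqrt\mu\rho)/\sinh\sqrt\mu$, whose integral is $\mu^{-1/2}$. Minkowski's inequality and Plancherel's theorem give the claim.
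\end{proof}

For $\mu>\pi^2$, let $P_0$ be the positive solution of $P_0''+\mu P_0-P_0^3/\rho=0$ that vanishes at both ends.

\begin{theorem}[Outer ring addition]\label{fast}
(a) For $\Omega>0$, every limit in Proposition~\ref{reduce}(a) satisfies
\[
\mathcal M\le4\sqrt{\mu+\Omega}/\Omega .
\]

(b) Fix a compact range of $\mu$ in $(\pi^2,\infty)$ and a small $\xi>0$. There is an $\Omega_0$ with the following property. Suppose that $\mu$ stays in this range and $\Omega\ge\Omega_0$ for $0\le S\le S_1$. Then radial solutions with $\dist(0;e^{i\phi_0}P_0)\to0$, for a constant $\phi_0$, satisfy $\min_{\phi\in\mathbb R}\dist(\tau;e^{i\phi}P_0)<\xi$ for all $\tau\le S_1/\e^3$, once $\e$ is small.
\end{theorem}

By (b), the disk stays filled with developed rings. By (a), they are almost at rest compared with the rim, so new rings are added there. Part (a) also shows that the scale $\Omega\sim\sqrt\mu$ in Theorem~\ref{slow} is optimal up to a constant factor.

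\begin{proof}
(a) By \eqref{max}, $\im C$ solves a Dirichlet heat equation with source bounded by $(\mu+\Omega)\sqrt\mu$. The gradient of the heat semigroup has $L^\infty$ operator norm at most $(\pi t)^{-1/2}$. Duhamel's formula over a time $1/(\mu+\Omega)$ gives $|\im C'|\le2\sqrt{\mu(\mu+\Omega)}$. Next,
\[
\frac d{dT}\int\Big(\frac{|B'|^2}2-\frac{\mu|B|^2}2+\frac{|B|^4}{4\rho}\Big)=-\int|B_T|^2-\Omega\,C(1)\im C'(1).
\]
The integral on the left is bounded below, and the last term has modulus at most $2\Omega\mu\sqrt{\mu+\Omega}$. Averaging in time proves (a).

(b) Consider the equation for $B$ with its rim conditions replaced by $B(1)=0$. It has the circle of equilibria $e^{i\phi}P_0$. Formula \eqref{form} holds at $P_0$ with $q=\Omega=0$, so the form is coercive on the orthogonal complement of $iP_0$. After a rotation, the displacement from the nearest point of the circle lies in this complement. As in \eqref{contract}, small distances from the circle contract by $e^{-c}$ per unit time.

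Let $B$ satisfy the true rim conditions and \eqref{max}. Let $B_0$ solve the modified problem, with $B_0=B$ at time $T_0$. By monotonicity of the cubic term, $f=|B-B_0|$ satisfies $f_T\le f''+\mu f$. Hence
\[
\frac d{dT}\int f\sin\pi\rho\le\mu\int f\sin\pi\rho+\pi|C(1,T)| .
\]
By Lemma~\ref{deplete}, with \eqref{max} near the endpoints, $\int_{T_0}^{T_0+1}|C(1,T)|\,dT\to0$ uniformly as $\Omega\to\infty$. Since $f\le2\sqrt\mu$, it follows that $\|B-B_0\|_{L^2}=o(1)$ on this interval.

Now repeat the persistence argument of Theorem~\ref{slow}. A first exit would give a limit solution that stays within $\xi$ of the circle until it reaches distance $\xi$. Compare it with $B_0$ over the preceding unit of time, or from its start on the circle if that is more recent. This gives $\xi\le e^{-c}\xi+o(1)$, which is false for large $\Omega_0$.
\end{proof}

\subsection{Intermediate Growth}

The largest amplification of a rim mode as it passes through resonance is $e^\Gamma$, where by \eqref{gain}
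\[
\Gamma=\sup_{T_0\le T_1}\int_{T_0}^{T_1}\big[\mu-\Omega^2T^2-2C(1,T)^2\big]\,dT .
\]

\begin{theorem}[Perpendicular stripes]\label{middle}
Let $\mu\ge9$ and $\Omega>0$. On the IRG solutions of Theorem~\ref{slow}, the growth rate in \eqref{gain} is always negative, so $\Gamma=0$. For every limit of radial solutions,
\[
\frac{4\mu^{3/2}}{3\Omega}\Big[1-135\Big(\frac\mu\Omega+\frac1{\sqrt\mu}\Big)\Big]\le\Gamma\le\frac{4\mu^{3/2}}{3\Omega}.
\]
\end{theorem}

\begin{proof}
By \eqref{contrast}, $2C_*(1)^2\ge1.4(\mu-\pi^2/4)>\mu$ for $\mu\ge9$. This proves the first claim. The function $\mu-\Omega^2T^2$ is positive exactly on $I=\{|T|<\sqrt\mu/\Omega\}$, and its integral there is $4\mu^{3/2}/(3\Omega)$. This gives the upper bound. In Lemma~\ref{deplete}, let $\zeta$ equal one on $I$ and fall to zero with slope $\mu$. Then
\[
2\int_IC(1,T)^2\,dT\le\frac{90\mu^2}\Omega\Big(\frac{2\sqrt\mu}\Omega+\frac2\mu\Big),
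\]
which gives the lower bound.
\end{proof}

The gain is therefore not monotone in the growth rate. A slow rim carries a strong ring that suppresses perpendicular stripes. A faster rim depletes that ring and lets them grow. A still faster rim sweeps each mode through resonance before it has time to grow.

\subsection{Linear and Exponential Growth}

For linear growth, both $\mu$ and $\Omega$ are proportional to $R^2$. Theorem~\ref{fast}(a) then gives $\mathcal M=O(\mu^{-1/2})$. At a constant speed, IRG must therefore end once the disk is large enough. Its control parameter $\Omega/\sqrt\mu$ is proportional to the rate of growth of the \emph{area}. If $R\dot R$ is constant and \eqref{lock} holds initially, it holds at all later times, and IRG persists through any prescribed expansion.

For exponential growth, $\dot R=\omega R$, the ratio $\mu^{3/2}/\Omega$ is constant. Theorem~\ref{middle} gives $\Gamma\le0.64\,\delta^{3/2}/\omega$ at every size, while $\mathcal M$ tends to zero as the disk expands. For linear growth with $\dot R\gg c_2$, in contrast, $\Gamma$ increases in proportion to $R$. This offers an explanation for the preference for ORA that Somberg \textit{et al.} observed under exponential growth.

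\section{Conclusions}

Near the Turing threshold, radial solutions of the L.E. model on a growing disk are governed by the two numbers $\mu$ and $\Omega$. We have proved that slow growth supports IRG, that its breakdown occurs on the scale $\Omega\sim\sqrt\mu$, and that fast growth supports ORA. Between them, perpendicular stripes are strongly amplified for $\mu\ll\Omega\ll\mu^{3/2}$, with an explicit leading exponent. This recovers the order of the modes found in simulations and shows how each transition depends on the size of the disk.

The results are asymptotic and hold at one level of illumination. They do not locate the transitions at the finite amplitudes and speeds of the simulations, and they do not cover two-domain or stepwise growth. For PPG we have established linear amplification at the rim, but not the nonlinear pattern that follows. Other nonradial disturbances, such as zigzag modes, are not treated and could narrow the ranges in which rings are observed. A natural experimental test is to grow disks at a constant areal rate, which should prolong IRG.

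\end{document}
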